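\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainquestion}[maintheorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The number of stages of Nystr\"om methods of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\leq m\leq p$. We show that the least number of stages of an explicit Nystr\"om method of order $p$ for the systems $y^{(m)}=f(t,y)$ is $p^{3/2}/\sqrt{m}$, up to factors that depend on neither $m$ nor $p$. The same is true for diagonally implicit methods. In particular, for $y''=f(t,y)$ the number of stages grows faster than linearly in the order, and more slowly than the quadratic number used by extrapolation. The lower bound comes from a filtration of the stage space by words in the coefficient matrices. The upper bound comes from a defect correction that works with Taylor expansions at many points at once.
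\end{abstract}

\maketitle

\section*{Introduction}

All vector spaces in this paper are real, and $m\geq 2$ is an integer.

A \emph{Nystr\"om method} is a one-step method of Runge--Kutta type that treats a system $y^{(m)}=f(t,y)$ directly, without reducing it to first order (Definition \ref{def-method}). The case $m=2$, which covers Newton's equations of motion, goes back to Nystr\"om \cite{Ny}; see \cite[Section II.14]{HNW}. The cost of a method is its number of \emph{stages}, that is, of evaluations of $f$ in one step.

It is a classical problem to find how many stages an explicit method needs in order to reach order $p$. For first order equations, Butcher \cite{Bu1,Bu2} proved the barriers that carry his name. Nystr\"om methods are more economical. For $m=2$, Hairer constructed methods of high order with few stages \cite{Ha1}, including one of order $10$ with $11$ stages \cite{Ha2}. For an arbitrary even order $p$, extrapolation of St\"ormer's rule in the manner of Gragg \cite{Gr} uses $1+p(p+2)/8$ stages. For general $m\leq p$, Picard iteration on $p$ nodes gains $m$ orders in each sweep and so uses about $p^2/m$ stages. To our knowledge, for fixed $m\geq 2$ the literature contains neither a construction with a subquadratic number of stages nor a superlinear lower bound.

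We determine the order of growth, uniformly in $m$ and $p$. Our first result is a barrier.

\begin{maintheorem}\label{main-lower}(Theorem \ref{thm-lower})
An explicit or diagonally implicit Nystr\"om method of order $p$ for $y^{(m)}=f(t,y)$ has at least $p^{3/2}/(1344\sqrt m)$ stages.
\end{maintheorem}

Our second result shows that this barrier is attained up to an absolute constant.

\begin{maintheorem}\label{main-upper}(Theorem \ref{thm-upper})
For every $p\geq m$ there is an explicit Nystr\"om method of order $p$ for $y^{(m)}=f(t,y)$ with at most $35\,p^{3/2}/\sqrt m$ stages. Its coefficients are rational and its nodes lie in $[0,1]$.
\end{maintheorem}

Write $s_m(p)$ for the least number of stages of an explicit method of order $p$. The two theorems say that
\[
s_m(p)\asymp \frac{p^{3/2}}{\sqrt m}\qquad (2\leq m\leq p).
\]
So extrapolation is not optimal in high order, and diagonally implicit stages save at most a constant factor. Moreover, the saving due to the order of the equation is a factor $\sqrt m$, and not the factor $m$ that Picard iteration suggests.

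We have not optimized the constants, and we make no claim about the stability or the practical value of the methods in Theorem \ref{main-upper}. Our arguments leave the following open.

\begin{mainquestion}
Does $s_m(p)/p^{3/2}$ converge as $p\to\infty$, and if so, what is the limit?
\end{mainquestion}

Here is an outline of the proofs. The order conditions say that the diagonal matrix $C$ of nodes and the triangular matrix $A$ of coefficients imitate two operators on polynomials, multiplication by the variable and $m$-fold integration. We filter the stage space by the weight of words in $C$ and $A$. Suppose that this filtration grows by about $w$ in each step. The order of the stages gives a flag in a space of polynomials, and each member of the flag is stable under differentiation up to $O(mw)$ dimensions (Lemma \ref{lem-flux}). Since $C$ is semisimple, a segment of the flag on which $C$ imitates multiplication well has length $O(mw)$ (Lemma \ref{lem-segment}). Only $O(w)$ segments of such a length can be of the other kind. Hence $p=O(mw^2)$, which gives Theorem \ref{main-lower}.

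For Theorem \ref{main-upper} we use defect correction \cite{St}, linearized as in the Newton iteration for power series of Brent and Kung \cite{BK}. The defect is split into $w$ pieces, each of which is integrated from its own base point. By the Chinese remainder theorem, the $w$ resulting recurrences can share their evaluations of $f$. In this way $mw$ orders are gained with $O(mw^2)$ stages (Proposition \ref{prop-step}). The balance between the number and the size of the pieces is of the kind used by Paterson and Stockmeyer \cite{PS}.

Section \ref{sec-prelim} fixes the definitions and records three elementary facts. Section \ref{sec-models} is pure linear algebra and contains the main estimate, Theorem \ref{thm-model}. Section \ref{sec-methods} returns to Nystr\"om methods and proves Theorems \ref{main-lower} and \ref{main-upper}.

\section{Preliminaries}\label{sec-prelim}

We consider initial value problems
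\begin{equation}\label{eq-ivp}
y^{(m)}=f(t,y),\qquad y^{(k)}(t_0)=y_0^{(k)}\quad(0\leq k<m),
\end{equation}
where $f:\R\times\R^d\to\R^d$ is smooth and $d$ is arbitrary. For a step size $h$, put
\[
T(\tau)=\sum_{k=0}^{m-1}\frac{(h\tau)^k}{k!}\,y_0^{(k)} .
\]

\begin{definition}\label{def-method}
A \emph{Nystr\"om method with $s$ stages} consists of nodes $c_1,\ldots,c_s\in\R$, a real $s\times s$ matrix $A=(a_{ij})$ and vectors $b^{(0)},\ldots,b^{(m-1)}\in\R^s$. Its \emph{stages} $K_i$ and its outputs $y_1^{(k)}$ are defined by
\[
K_i=h^mf\Big(t_0+c_ih,\ T(c_i)+\sum_j a_{ij}K_j\Big),\qquad
h^ky_1^{(k)}=T^{(k)}(1)+\sum_i b_i^{(k)}K_i .
\]
The method is \emph{diagonally implicit} if $A$ is lower triangular, and \emph{explicit} if $A$ is strictly lower triangular. It has \emph{order $p$} if
\[
y_1^{(k)}-y^{(k)}(t_0+h)=O(h^{p+1})\qquad(0\leq k<m)
\]
for every problem \eqref{eq-ivp}.
\end{definition}

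Let $P_r$ be the space of polynomials in $\tau$ of degree at most $r$. For $a\in\R$ let $I_a$ be the operator $g\mapsto\int_a^\tau g$ on $\R[\tau]$, and put $I=I_0$. We also write $\tau$ for the operator of multiplication by $\tau$. Evaluation on monomials shows that
\begin{equation}\label{eq-commutator}
\tau I^m-I^m\tau=m\,I^{m+1}.
\end{equation}

By a \emph{word} we mean a word $u$, possibly empty, in two letters of \emph{weights} $1$ and $m$. The weight of $u$ is the sum of the weights of its letters. We write $u(C,A)$ for the result of substituting $C$ for the first letter and $A$ for the second. Let $\hat u\in\R[\tau]$ be the image of the constant $1$ under $u(\tau,I^m)$. It is a scalar multiple of $\tau^\omega$, where $\omega$ is the weight of $u$. Put $\one=(1,\ldots,1)^T\in\R^s$.

The identities below are among the standard order conditions. We derive them to keep the paper self-contained.

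\begin{lemma}\label{lem-order}
Consider a Nystr\"om method of order $p$, and put $C=\operatorname{diag}(c_1,\ldots,c_s)$ and $b=b^{(m-1)}$. Then
\begin{equation}\label{eq-order}
b^T\,u(C,A)\,\one=\int_0^1\hat u(\tau)\,d\tau
\end{equation}
for every word $u$ of weight less than $p$.
\end{lemma}

\begin{proof}
Write $u(C,A)=C^{k_n}AC^{k_{n-1}}\cdots AC^{k_0}$, so that the weight of $u$ is $\omega=k_0+\cdots+k_n+nm$. Apply the method to the system
\[
z_0^{(m)}=t^{k_0},\qquad z_j^{(m)}=t^{k_j}z_{j-1}\quad(1\leq j\leq n),
\]
with $t_0=0$ and zero initial values. Let $K^{[j]}\in\R^s$ be the vector of $j$-th components of the stages. Then $K^{[0]}=h^{m+k_0}C^{k_0}\one$ and $K^{[j]}=h^{m+k_j}C^{k_j}AK^{[j-1]}$. So the computed value of $z_n^{(m-1)}(h)$ is $h^{\omega+1}b^Tu(C,A)\one$. The exact solution satisfies $z_n^{(m)}(t)=\hat u(t)$, so the exact value is $h^{\omega+1}\int_0^1\hat u$. Since $\omega+1\leq p$, the two values agree.
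\end{proof}

For $1\leq i\leq s+1$, let $F_i\subseteq\R^s$ consist of the vectors whose first $i-1$ coordinates vanish. Thus $\R^s=F_1\supset\cdots\supset F_{s+1}=0$, and lower triangular matrices preserve each $F_i$. For a subspace $X\subseteq\R^s$ and $i<j$, let $X[i,j)$ be the image of $X\cap F_i$ in $F_i/F_j$. Then
\begin{equation}\label{eq-segment-dim}
\dim X[i,j)=\dim(X\cap F_i)-\dim(X\cap F_j).
\end{equation}

\begin{lemma}\label{lem-additive}
Let $X\subseteq X'$ be subspaces of $\R^s$. For every family of pairwise disjoint intervals $[i,j)$, the sum of the numbers $\dim X'[i,j)-\dim X[i,j)$ is at most $\dim X'-\dim X$.
\end{lemma}

\begin{proof}
These numbers are nonnegative, so we may enlarge the family to a partition of $[1,s+1)$. The sum then telescopes by \eqref{eq-segment-dim}.
\end{proof}

The last fact is a case of Jordan's lemma from the theory of apolarity of binary forms \cite{GY}.

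\begin{lemma}\label{lem-jordan}
For positive integers $w$ and $\ell$, one has
\[
P_{w\ell-1}=\bigoplus_{i=1}^w(\tau-i)^{(w-1)\ell}\,P_{\ell-1}.
\]
\end{lemma}

\begin{proof}
Put $D=w\ell-1$. Let $\lambda$ be a linear form on $P_D$ that vanishes on all the summands. The polynomial $x\mapsto\lambda((\tau-x)^D)$ has degree at most $D$ and vanishes to order $\ell$ at each of $1,\ldots,w$. So it is zero. Its coefficients are nonzero multiples of $\lambda(1),\ldots,\lambda(\tau^D)$, whence $\lambda=0$. Thus the summands span $P_D$, and the sum is direct by a count of dimensions.
\end{proof}

\section{Triangular models of iterated integration}\label{sec-models}

The lower bound uses no order conditions other than \eqref{eq-order}, and it does not need the diagonal of $A$ to vanish. We therefore work in the following setting.

\begin{definition}
A \emph{triangular model} of size $s$ and order $p$ is a triple $(A,C,b)$, where $A$ is a lower triangular $s\times s$ matrix, $C$ is a diagonal $s\times s$ matrix and $b\in\R^s$, such that \eqref{eq-order} holds for all words of weight less than $p$.
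\end{definition}

This section has a single aim.

\begin{theorem}\label{thm-model}
Let $n\geq1$ be an integer. A triangular model of order at least $8n+1$ has size
\[
s>\frac{n^{3/2}}{21\sqrt m}.
\]
\end{theorem}

The proof rests on three lemmas. Fix such a model and put $R=4n$. For $0\leq r\leq R$, let $V_r\subseteq\R^s$ be the span of the vectors $u(C,A)\one$, where $u$ has weight at most $r$. Put $d_r=\dim V_r$.

\begin{lemma}\label{lem-pi}
There is a linear map $\pi:V_R\to P_R$ with $\pi(u(C,A)\one)=\hat u$ for every word $u$ of weight at most $R$. It maps $V_r$ onto $P_r$. For $x\in V_r$ one has
\[
\pi(Cx)=\tau\,\pi(x)\ \text{ if } r+1\leq R,\qquad \pi(Ax)=I^m\pi(x)\ \text{ if } r+m\leq R.
\]
\end{lemma}

\begin{proof}
Suppose that $\sum_u\alpha_u\,u(C,A)\one=0$, where all the words have weight at most $R$, and put $g=\sum_u\alpha_u\hat u\in P_R$. The order of the model exceeds $2R$. Applying $b^TC^j$ and using \eqref{eq-order}, we get $\int_0^1\tau^jg=0$ for $0\leq j\leq R$. Hence $\int_0^1g^2=0$ and $g=0$. So $\pi$ is well defined. It maps $V_r$ onto $P_r$ because $\pi(C^j\one)=\tau^j$. The last two formulas hold on the spanning vectors of $V_r$.
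\end{proof}

For $0\leq r\leq R$ and $1\leq i\leq s+1$, put
\[
N_r=V_r\cap\ker\pi,\qquad U_i^r=\pi(V_r\cap F_i)\subseteq P_r .
\]
Then $P_r=U_1^r\supseteq U_2^r\supseteq\cdots\supseteq U_{s+1}^r=0$, and the dimension drops by at most one at each step. For $r\leq r'\leq R$ we have $N_r\subseteq N_{r'}$ and $U_i^r\subseteq U_i^{r'}$. The quotients are subquotients of $V_{r'}/V_r$, so
\begin{equation}\label{eq-growth}
\dim N_{r'}-\dim N_r\leq d_{r'}-d_r,\qquad \dim U_i^{r'}-\dim U_i^r\leq d_{r'}-d_r .
\end{equation}
When $r+m+1\leq R$, we write
\[
e_r=d_{r+m+1}-d_r .
\]
Let $\partial$ denote differentiation of polynomials. The next lemma says that each $U_i^r$ is almost stable under $\partial$.

\begin{lemma}\label{lem-flux}
If $r+m+1\leq R$, then $\{g\in U_i^r\mid \partial g\in U_i^r\}$ has codimension at most $e_r+1$ in $U_i^r$.
\end{lemma}

\begin{proof}
Write $U=U_i^r$. The codimension in question is $\dim(U+\partial U)-\dim U$. The matrices $A$ and $CA-AC$ map $V_r\cap F_i$ into $V_{r+m+1}\cap F_i$. By Lemma \ref{lem-pi} and \eqref{eq-commutator}, both $I^mU$ and $I^{m+1}U$ lie in $U_i^{r+m+1}$. Since $I^{m+1}\partial g=I^mg-g(0)\tau^m/m!$, it follows that
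\[
I^{m+1}(U+\partial U)\subseteq U_i^{r+m+1}+\R\tau^m .
\]
The operator $I^{m+1}$ is injective, and the claim follows from \eqref{eq-growth}.
\end{proof}

We now use that $C$ is semisimple. The argument is a quantitative form of a classical observation: if two operators on a nonzero space satisfy $\partial\tau-\tau\partial=1$, then $\tau$ is not annihilated by a squarefree polynomial, since it would also be annihilated by its derivative.

\begin{lemma}\label{lem-segment}
Let $r,\Delta\geq0$ be integers with $r+\Delta+m+1\leq R$, and let $i<j$. Put
\begin{align*}
\sigma&=\dim U_i^r-\dim U_j^r,\\
\beta&=\big(\dim V_{r+\Delta}[i,j)-\dim V_r[i,j)\big)+\big(\dim N_{r+\Delta}[i,j)-\dim N_r[i,j)\big).
\end{align*}
If $\sigma+\beta\leq\Delta$, then $\sigma\leq\beta+e_r+e_{r+\Delta}+2$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\geq1$, so that $\beta<\Delta$. Inside $F_i/F_j$, put
\[
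V=V_r[i,j),\quad N=N_r[i,j),\quad V^+=V_{r+\Delta}[i,j),\quad N^+=N_{r+\Delta}[i,j).
\]
We have $\dim U_i^r=\dim(V_r\cap F_i)-\dim(N_r\cap F_i)$, and likewise for $j$. So \eqref{eq-segment-dim} gives $\sigma=\dim V-\dim N$.

The matrix $C$ acts semisimply on $F_i/F_j$. The spaces $V+CV+\cdots+C^kV$ lie between $V$ and $V^+$ for $0\leq k\leq\Delta$. As $\dim V^+-\dim V<\Delta$, two consecutive ones coincide. Thus the $C$-stable subspace $\widehat V$ generated by $V$ lies in $V^+$. By Lemma \ref{lem-pi} we have $C^kN_r\subseteq N_{r+\Delta}$ for $k\leq\Delta$. So the same argument shows that the $C$-stable subspace $\widehat N$ generated by $N$ lies in $N^+$. Clearly $\widehat N\subseteq\widehat V$.

Let $\chi$ be the minimal polynomial of $C$ on $\widehat V/\widehat N$, and let $\chi'$ be its derivative. Then
\[
\deg\chi\leq\dim V^+-\dim N\leq\sigma+\beta\leq\Delta .
\]
Since $\chi$ is squarefree, $\chi'(C)$ is bijective on $\widehat V/\widehat N$.

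For $z\in V_{r+\Delta}\cap F_i$, let $\bar z$ be its class in $F_i/F_j$. We have
\begin{equation}\label{eq-criterion}
\pi(z)\in U_j^{r+\Delta}\quad\Longleftrightarrow\quad\bar z\in N^+,
\end{equation}
because each side says that $z\in(V_{r+\Delta}\cap F_j)+(N_{r+\Delta}\cap F_i)$. Now let $x\in V_r\cap F_i$ and $g=\pi(x)$. Then $\chi(C)\bar x\in\widehat N\subseteq N^+$ and $\pi(\chi(C)x)=\chi g$. By \eqref{eq-criterion},
\begin{equation}\label{eq-chi}
\chi\,U_i^r\subseteq U_j^{r+\Delta}.
\end{equation}

Let $X$ consist of those $x\in V_r\cap F_i$ for which $g=\pi(x)$ satisfies
\[
\partial g\in U_i^r\qquad\text{and}\qquad\partial(\chi g)\in U_j^{r+\Delta}.
\]
By \eqref{eq-chi} and Lemma \ref{lem-flux}, the codimension of $X$ in $V_r\cap F_i$ is at most $e_r+e_{r+\Delta}+2$. So its image $\overline X$ in $V$ satisfies
\begin{equation}\label{eq-X}
\dim\overline X\geq\dim V-(e_r+e_{r+\Delta}+2).
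\end{equation}
For $x\in X$, another use of \eqref{eq-chi} gives
\[
\chi'g=\partial(\chi g)-\chi\,\partial g\in U_j^{r+\Delta}.
\]
Hence $\chi'(C)\bar x\in N^+\cap\widehat V$ by \eqref{eq-criterion}. The space $N^+\cap\widehat V$ contains $\widehat N$, and $\chi'(C)$ is bijective on $\widehat V/\widehat N$. So the preimage of $N^+\cap\widehat V$ in $\widehat V$ under $\chi'(C)$ has the same dimension as $N^+\cap\widehat V$. Therefore
\[
\dim\overline X\leq\dim N^+\leq\dim N+\beta .
\]
Comparison with \eqref{eq-X} finishes the proof.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm-model}]
Put $w=s/n$. Since $s\geq d_R\geq R+1$, we have $w>4$. Let
\[
\sigma=\lfloor8(m+1)w\rfloor+5,\qquad\Delta=2\sigma .
\]
As $m\geq2$ and $mw>8$, we have
\begin{equation}\label{eq-sigma}
8(m+1)w+4<\sigma\leq13\,mw .
\end{equation}
We claim that
\begin{equation}\label{eq-claim}
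n<32\,\sigma w .
\end{equation}
Granting this, we get $n<416\,mw^2$ from \eqref{eq-sigma}. Hence $s=nw>n^{3/2}/(21\sqrt m)$, as required.

The claim is obvious if $n<\Delta$, so assume that $\Delta\leq n$. Then $m+1\leq n$ as well, and $r+\Delta+m+1\leq R$ for $n\leq r<2n$. The sequence $(d_r)$ is nondecreasing with values in $[0,s]$. By telescoping, the sum of $d_{r+k}-d_r$ over any range of consecutive $r$ is at most $ks$. So the average of
\[
\frac{e_r+e_{r+\Delta}}{2(m+1)}+\frac{d_{r+\Delta}-d_r}{\Delta}
\]
over $n\leq r<2n$ is at most $2w$. We may therefore fix $r$ in this range with
\begin{equation}\label{eq-good}
e_r+e_{r+\Delta}\leq4(m+1)w,\qquad d_{r+\Delta}-d_r\leq2\Delta w .
\end{equation}

The dimension of $U_i^r$ decreases from $r+1$ to $0$ by steps of at most one. So there are $\lfloor n/\sigma\rfloor\geq n/(2\sigma)$ pairwise disjoint intervals $[i,j)$ with $\dim U_i^r-\dim U_j^r=\sigma$. For each of them, define $\beta$ as in Lemma \ref{lem-segment}. If one of them had $\beta\leq\sigma/2$, then that lemma and \eqref{eq-good} would give $\sigma/2\leq4(m+1)w+2$, contrary to \eqref{eq-sigma}. So every $\beta$ exceeds $\sigma/2$, and the sum of the $\beta$'s exceeds $n/4$.

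On the other hand, by Lemma \ref{lem-additive}, \eqref{eq-growth} and \eqref{eq-good}, this sum is at most
\[
2(d_{r+\Delta}-d_r)\leq4\Delta w=8\sigma w .
\]
This proves \eqref{eq-claim}.
\end{proof}

\section{Bounds for Nystr\"om methods}\label{sec-methods}

The barrier is now immediate.

\begin{theorem}\label{thm-lower}
An explicit or diagonally implicit Nystr\"om method of order $p$ for $y^{(m)}=f(t,y)$ has at least $p^{3/2}/(1344\sqrt m)$ stages.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-order}, the method gives a triangular model of order $p$ whose size is the number $s$ of stages. The empty word shows that $s\geq1$, which suffices for $p\leq8$. For $p\geq9$, apply Theorem \ref{thm-model} with $n=\lfloor(p-1)/8\rfloor\geq p/16$, and note that $21\cdot16^{3/2}=1344$.
\end{proof}

We turn to the construction. Order is a statement about Taylor coefficients at $h=0$. So from now on we replace every function of $h$ by its Taylor series, and we work in the space $\R^d[\tau][[h]]$ of power series in $h$ whose coefficients are vector polynomials in $\tau$. Linear operators on $\R[\tau]$ act on this space coefficientwise.

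For $z\in h\,\R^d[\tau][[h]]$, put
\[
\Phi(z)(\tau)=h^mf\big(t_0+h\tau,\ T(\tau)+z(\tau)\big).
\]
Let $y$ be the solution of \eqref{eq-ivp}, and put
\[
G(\tau)=h^my^{(m)}(t_0+h\tau),\qquad J(\tau)=h^m\,\frac{\partial f}{\partial y}\big(t_0+h\tau,\ y(t_0+h\tau)\big).
\]
These series have the form
\begin{equation}\label{eq-shape}
G=\sum_{k\geq m}G_k\,h^k\tau^{k-m},\qquad J=\sum_{k\geq m}J_k\,h^k\tau^{k-m},
\end{equation}
with constant vectors $G_k$ and constant matrices $J_k$. Taylor's formula gives
\begin{equation}\label{eq-taylor}
y(t_0+h\tau)=T(\tau)+(I^mG)(\tau).
\end{equation}
Hence $\Phi(I^mG)=G$. More generally, for $n\geq1$,
\begin{equation}\label{eq-linear}
\Phi(I^mG+z)\equiv G+Jz\pmod{h^{2n}}\qquad\text{if } z\equiv0\pmod{h^n}.
\end{equation}

We build an explicit method one stage at a time. Call a polynomial \emph{available} if it has the form $\sum_jg_j(\tau)K_j$, where the $K_j$ are the stages built so far and the $g_j\in\Q[\tau]$ depend neither on the problem \eqref{eq-ivp} nor on $h$. If $z$ is available and $c\in[0,1]$ is rational, then $\Phi(z)(c)$ may be taken as the next stage. Its node is $c$ and its coefficients are the numbers $g_j(c)$.

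\begin{proposition}\label{prop-step}
Let $w\geq1$ be an integer, and put
\[
n=m+\frac{mw(w-1)}2,\qquad\ell=mw .
\]
Suppose that an available polynomial $\widetilde G$ satisfies $\widetilde G\equiv G\pmod{h^n}$ for every problem \eqref{eq-ivp}. Then, after at most $7mw^2$ further stages, there is an available polynomial that is congruent to $G$ modulo $h^{n+\ell}$ for every such problem.
\end{proposition}

\begin{proof}
Put $N=n+\ell-m=mw(w+1)/2$. Note that
\[
\ell\leq n,\qquad N\leq w\ell .
\]
By \eqref{eq-shape}, we may discard the terms of $\widetilde G$ of degree at least $n-m$ in $\tau$. We compute in
\[
\E=h^n\R^d[\tau][[h]]\,/\,h^{n+\ell}\R^d[\tau][[h]].
\]
Call an element of $\E$ (depending on the problem) \emph{known} if it is the class of an available polynomial. Known elements are closed under sums and under all fixed linear operators on $\Q[\tau]$. We must make the class $E$ of $G-\widetilde G$ known.

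We first record how degrees in $\tau$ behave. For $M\geq0$, let $\E(M)$ consist of the elements of $\E$ in which the coefficient of $h^{n+k}$ has degree less than $M+k$, for all $0\leq k<\ell$. An element of $\E(M)$ has degree less than $M+\ell-1$. The following facts come from \eqref{eq-shape}.
\begin{enumerate}
\item[(a)] The element $E$ lies in $\E(n-m+1)$.
\item[(b)] Each operator $JI_a^m$ preserves $\E(M)$, and its $w$-th power is zero on $\E$.
\item[(c)] If $z\in\E$ has degree less than $m$, then $Jz\in\E(0)$.
\item[(d)] If $z\in\E$ has degree less than $\ell$, then $Jz$ has degree less than $2\ell$.
\end{enumerate}

\smallskip
\emph{Step 1: the defect.}
Choose $2mw^2$ distinct rational points $x_1,x_2,\ldots$ in $[0,1]$, and add the stages $\Phi(I^m\widetilde G)(x_\nu)$. There are at least $\max\{N,2\ell\}$ of these points. Let $\rho$ be the class of $\Phi(I^m\widetilde G)-\widetilde G$. Since $n+\ell\leq2n$, formula \eqref{eq-linear} shows that $\rho$ lies in $\E$ and that
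\begin{equation}\label{eq-error}
E=\rho+JI^mE .
\end{equation}
By (a) and (b), $\rho$ has degree less than $N$. So $\rho$ is known, by Lagrange interpolation at $x_1,\ldots,x_N$.

The same stages allow us to multiply by $J$. Let $z\in\E$ be the class of an available polynomial $\tilde z$. By \eqref{eq-linear}, $Jz$ is the class of $\Phi(I^m\widetilde G+\tilde z)-\Phi(I^m\widetilde G)$. Adding the stages $\Phi(I^m\widetilde G+\tilde z)(x_\nu)$ for $\nu\leq D$ and interpolating, we obtain the following rule.
\begin{enumerate}
\item[($*$)] If $z$ is known and $Jz$ has degree less than $D$, where $D\leq2\ell$, then $D$ further stages make $Jz$ known.
\end{enumerate}

\smallskip
\emph{Step 2: splitting the defect.}
Put $e=(w-1)\ell$. Since $N\leq w\ell$, Lemma \ref{lem-jordan} gives
\[
\rho=\sum_{i=1}^w(\tau-i)^e\rho_i,\qquad\deg\rho_i<\ell .
\]
The decomposition is defined over $\Q$, so the $\rho_i$ are known. Define an operator $L_i$ on $\Q[\tau]$ by
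\begin{equation}\label{eq-Li}
L_i(\tau-i)^j=\frac{(e+j)!}{(e+j+m)!}\,(\tau-i)^{j+m}\qquad(j\geq0).
\end{equation}
Then $I_i^m\big((\tau-i)^eg\big)=(\tau-i)^eL_ig$ for every polynomial $g$. The operator $L_i$ raises degrees by $m$. As in (b), $JL_i$ preserves $\E(\ell)$ and is nilpotent on $\E$. So the equation
\begin{equation}\label{eq-qi}
q_i=\rho_i+JL_iq_i
\end{equation}
has a unique solution $q_i\in\E$. It lies in $\E(\ell)$, so $\deg q_i<2\ell$. The elements $E_i=(\tau-i)^eq_i$ satisfy
\begin{equation}\label{eq-Ei}
E_i=(\tau-i)^e\rho_i+JI_i^mE_i .
\end{equation}

\smallskip
\emph{Step 3: solving the equations \eqref{eq-qi} together.}
Let $\gamma=\prod_{i=1}^w(\tau-i)^m$, a polynomial of degree $\ell$. The Chinese remainder theorem gives an isomorphism
\[
\Q[\tau]/(\gamma^{2w})\ \cong\ \bigoplus_{i=1}^w\Q[\tau]/\big((\tau-i)^{2\ell}\big).
\]
By \eqref{eq-Li}, $L_i$ acts on the $i$-th summand. Together these operators define an operator $L$ on $\Q[\tau]/(\gamma^{2w})$. It maps the ideal $(\gamma^j)$ into the ideal $(\gamma^{j+1})$ for every $j\geq0$.

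Let $q$ and $\rho^*$ be the elements of $\E/\gamma^{2w}\E$ whose $i$-th components are $q_i$ and $\rho_i$. Multiplication by $J$ is $\R[\tau]$-linear, so it respects the decomposition. Hence the equations \eqref{eq-qi} give
\[
q=\rho^*+JLq\qquad\text{in }\E/\gamma^{2w}\E .
\]
Write $Lq=\sum_{j=0}^{2w-1}z_j\gamma^j$, with $z_j\in\E$ of degree less than $\ell$. For $0\leq j<2w$ we then have
\begin{equation}\label{eq-digits}
q\equiv\rho^*+\sum_{k=0}^{j}(Jz_k)\,\gamma^k\pmod{\gamma^{j+1}}.
\end{equation}

We make $Jz_0,Jz_1,\ldots,Jz_{2w-1}$ known in turn. Suppose that $Jz_k$ is known for all $k<j$. By \eqref{eq-digits}, the remainder of $q$ modulo $\gamma^j$ is known; this is vacuous for $j=0$. Since $L$ maps $(\gamma^j)$ into $(\gamma^{j+1})$, the remainder of $Lq$ modulo $\gamma^{j+1}$ is known, and hence so is $z_j$. By (d) and ($*$), $2\ell$ further stages make $Jz_j$ known.

Thus $q$ is known after $2w\cdot2\ell=4mw^2$ stages. As $\deg q_i<2\ell$, the element $q_i$ is the remainder of $q$ modulo $(\tau-i)^{2\ell}$. So all the $q_i$, and all the $E_i$, are known.

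\smallskip
\emph{Step 4: the constants of integration.}
The element
\[
z=\sum_{i=1}^w(I^m-I_i^m)E_i
\]
is known. Its $m$-th derivative is zero, so its degree is less than $m$. Put $H=E-\sum_iE_i$. Subtracting the equations \eqref{eq-Ei} from \eqref{eq-error}, we get
\[
H=J(z+I^mH).
\]
Define $H_0=0$ and $H_{j+1}=J(z+I^mH_j)$. By (b) and (c), every $H_j$ lies in $\E(0)$, and so has degree less than $\ell$. By ($*$), the passage from $H_j$ to $H_{j+1}$ takes $\ell$ stages. Moreover $H-H_w=(JI^m)^wH=0$ by (b). So $H$, and with it $E$, is known after $w\ell=mw^2$ further stages.

In total we have added at most $2mw^2+4mw^2+mw^2=7mw^2$ stages.
\end{proof}

\begin{theorem}\label{thm-upper}
For every $p\geq m$ there is an explicit Nystr\"om method of order $p$ for $y^{(m)}=f(t,y)$ with at most $35\,p^{3/2}/\sqrt m$ stages. Its coefficients are rational and its nodes lie in $[0,1]$.
\end{theorem}

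\begin{proof}
Let $W$ be the least positive integer with $mW(W+1)/2\geq p$. The zero polynomial is available and is congruent to $G$ modulo $h^m$. Apply Proposition \ref{prop-step} for $w=1,\ldots,W$ in turn; the value of $n+\ell$ for $w$ is the value of $n$ for $w+1$. We obtain stages $K_1,\ldots,K_s$ and polynomials $g_j\in\Q[\tau]$ with
\[
\sum_jg_j(\tau)K_j\equiv G(\tau)\pmod{h^{p+m}},\qquad s\leq7m\cdot\frac{W(W+1)(2W+1)}6 .
\]
Put $b_j^{(k)}=(I^{m-k}g_j)(1)$ for $0\leq k<m$. Differentiating \eqref{eq-taylor} $k$ times at $\tau=1$ gives
\[
h^ky^{(k)}(t_0+h)=T^{(k)}(1)+(I^{m-k}G)(1).
\]
Hence $y_1^{(k)}-y^{(k)}(t_0+h)=O(h^{p+m-k})$. As $k\leq m-1$, the method has order $p$.

It remains to estimate $s$. If $W=1$, then $p=m$ and $s\leq7m=7p^{3/2}/\sqrt m$. Let $W\geq2$. The ratio of $W(W+1)(2W+1)/6$ to $(W(W-1))^{3/2}$ decreases with $W$, and it equals $5/2^{3/2}$ at $W=2$. Also $W(W-1)<2p/m$, by the minimality of $W$. Therefore
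\[
s\leq7m\cdot\frac5{2^{3/2}}\Big(\frac{2p}m\Big)^{3/2}=\frac{35\,p^{3/2}}{\sqrt m}.\qedhere
\]
\end{proof}

\begin{remark}
The proof gives more than the values at $t_0+h$. By \eqref{eq-taylor}, the polynomial $T+\sum_j(I^mg_j)K_j$ approximates $y(t_0+h\tau)$ with error $O(h^{p+m})$ for every $\tau\in[0,1]$. So the methods of Theorem \ref{thm-upper} have dense output of full order at no extra cost.
\end{remark}

\end{document}
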